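\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\sX{{\mathcal X}} \def\sE{{\mathcal E}} \def\sF{{\mathcal F}}
\def\sN{{\mathcal N}} \def\bE{{\mathbb E}} \def\bP{{\mathbb P}}
\def\Floc{\sF_{\rm loc}}
\def\vp{\varphi} \def\lam{\lambda} \def\Gam{\Gamma} \def\eps{\varepsilon}
\def\UHK{\mathrm{UHK}} \def\CSA{\mathrm{CSA}} \def\FK{\mathrm{FK}}

\begin{document}

\title{\bf A short proof of the stable characterization
of heat kernel upper bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a strongly local regular Dirichlet form on an unbounded doubling space.
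Andres and Barlow showed that sub-Gaussian upper bounds for the heat kernel are
equivalent to a Faber--Krahn inequality together with a cutoff Sobolev inequality
in annuli. We give a short proof of this theorem. The full upper bound comes from
one linear inequality between weighted $L^2$ norms at the scales $r$ and $r/2$.
No mean value inequality, $L^p$ iteration or preliminary on-diagonal estimate is
needed. The converse rests on Kolmogorov's chaining argument, and requires neither
metric nor stochastic completeness.
\end{abstract}

\section{Introduction}

Let $(\sE,\sF)$ be a strongly local regular Dirichlet form on $L^2(\sX,m)$, where
$m$ is a Radon measure of full support on a locally compact metric space
$(\sX,d)$. We denote its semigroup by $(P_t)$, open balls by $B(x,r)$, and their
measure by $V(x,r)$. On a complete manifold with doubling measure, Gaussian upper
bounds for the kernel of $P_t$ are equivalent to a Faber--Krahn inequality
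\cite{Gr1}. On fractals the time needed to cross a ball of radius $r$ is no longer
$r^2$, but a function such as
$$ \Psi(r)= r^{\beta_L}1_{(r\le1)}+r^{\beta}1_{(r>1)},\qquad \beta_L,\beta\ge2, $$
and a second condition is needed to limit the speed of the diffusion. Building on
\cite{BBK}, Andres and Barlow \cite{AB} found one which survives bounded
perturbations of $\sE$. The purpose of this paper is to give a simpler proof of
their theorem.

We first fix notation. Let $\Gam$ be the energy measure, and put
$\Gam(f)=\Gam(f,f)$, $\sE(f)=\sE(f,f)=\Gam(f)(\sX)$ and
$\sE_\lam=\sE+\lam\langle\cdot,\cdot\rangle$. Let $\sF_c=\sF\cap C_c(\sX)$, let
$\Floc$ be the space of functions which are locally in $\sF$, and for open $D$ let
$\sF_D$ be the closure of $\sF\cap C_c(D)$ in $\sF$. Quasi-continuous versions are
used in integrals against energy measures. The Hunt process $(X_t,\bP^x)$ of $\sE$
has lifetime $\zeta$, and is defined for $x\in\sX_0=\sX\setminus\sN$, where $\sN$
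is a properly exceptional set which we are free to enlarge. From the theory of
Dirichlet forms we use only the following basic facts; see
\cite[Chapters 2--4]{FOT} and \cite[Theorem 4.3.8]{CF}.

\begin{enumerate}
\item[i)] {\bf Energy measures.} $\Gam(f)$ charges neither sets of zero capacity
nor sets on which $f$ is constant. The Leibniz rule holds, and
\be\label{e:cs}
2\Big|\int fg\,d\Gam(u,v)\Big|\le\frac12\int f^2d\Gam(u)+2\int g^2d\Gam(v).
\ee
\item[ii)] {\bf Exceptional sets.} An inequality between quasi-continuous
functions which holds a.e.\ on an open set holds q.e.\ there. Every set of zero
capacity lies in a properly exceptional set. A convergent sequence in $\sF$ has a
q.e.\ convergent subsequence. Also $\sF_D=\{f\in\sF: f=0\text{ q.e.\ on }D^c\}$.
\item[iii)] {\bf The process.} The paths of $X$ are continuous on $[0,\zeta)$. For
Borel $g\in L^2$, the function $x\mapsto\bE^xg(X_t)$ is a quasi-continuous version
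of $P_tg$. (Here $g(X_t)=0$ if $t\ge\zeta$.)
\item[iv)] {\bf Equilibrium potentials.} For $\lam>0$ and an open set $G$ with
hitting time $\sigma_G$, put $e_G(x)=\bE^xe^{-\lam\sigma_G}$. If $G$ is relatively
compact then $e_G\in\sF$, $\sE_\lam(e_G)$ is the $\lam$-capacity of $G$, and
$\sE_\lam(e_G,g)\ge0$ for all non-negative $g\in\sF$.
\end{enumerate}

\begin{definition}
{\em Volume doubling} (VD) means that $V(x,2r)\le C_DV(x,r)$ for all $x$ and $r$.
\end{definition}

Under VD the space is separable, and for some $\alpha>0$ and all $x,y,r,R$,
\be\label{e:vd}
V(x,R)\le c\Big(1+\frac{d(x,y)+R}{r}\Big)^\alpha V(y,r).
\ee
With $\beta_2=\beta_L\vee\beta$ we also have
\be\label{e:psi}
(R/r)^2\le\Psi(R)/\Psi(r)\le(R/r)^{\beta_2},\qquad 0<r\le R.
\ee

\begin{definition}
Put $\lam_1(D)=\inf\{\sE(f):f\in\sF_D,\ \|f\|_2=1\}$. The {\em Faber--Krahn
inequality} $\FK(\Psi)$ asks for $C_F,\nu>0$ such that
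$$ \lam_1(D)\ge \frac{C_F}{\Psi(r)}\Big(\frac{V(x,r)}{m(D)}\Big)^\nu $$
whenever $D$ is a non-empty open subset of a ball $B(x,r)$.
\end{definition}

\begin{definition}
A {\em cutoff function} for $D_0\subset D_1$ is a continuous $\vp\in\Floc$ with
$1_{D_0}\le\vp\le1_{D_1}$. Condition $\CSA(\Psi)$ asks for a constant $C_S$ such
that each pair $B(x,R)\subset B(x,R+r)$, $R,r>0$, has a cutoff function $\vp$ with
\be\label{e:csa}
\int_Uf^2d\Gam(\vp)\le\frac18\int_U\vp^2d\Gam(f)
 +\frac{C_S}{\Psi(r)}\int_Uf^2dm,\qquad f\in\sF.
\ee
Here $U=B(x,R+r)\setminus\overline{B(x,R)}$; by i) this set carries $\Gam(\vp)$.
\end{definition}

\begin{definition}
A {\em heat kernel} is a measurable symmetric function $p_t(x,y)\ge0$ on
$(0,\infty)\times\sX_0\times\sX_0$ which satisfies the Chapman--Kolmogorov
equations and is a transition density for $X$. Let
$$ \Phi(R,t)=\sup_{s>0}\Big(\frac Rs-\frac t{\Psi(s)}\Big)\ \ge0. $$
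Condition $\UHK(\Psi)$ asks for a heat kernel and constants $c_1,c_2>0$ such that
\be\label{e:uhk}
p_t(x,y)\le V(x,\Psi^{-1}(c_1t))^{-1}\exp\big(-\Phi(c_2d(x,y),t)\big)
\ee
for all $t>0$ and all $x,y$ outside a properly exceptional set.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.12]{AB}}]\label{T:main}
On an unbounded space satisfying VD, the following two statements are
equivalent.\\
(1) $\FK(\Psi)$ and $\CSA(\Psi)$ hold.\\
(2) $\UHK(\Psi)$ holds.
\end{theorem}

\begin{remark}
1. We do not assume that balls are relatively compact, that $P_t1=1$, or that
reverse volume doubling holds. When balls are relatively compact, the cutoff
functions in \eqref{e:csa} belong to $\sF$.\\
2. As in \cite{AB}, cutoff functions are continuous by definition. The
construction in \cite[Section 5]{AB} yields a quasi-continuous function, and some
later papers, such as \cite{CGS}, ask for no more. Section \ref{s:cont} supplies
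the continuity. A reader who uses the weaker convention can omit it.\\
3. $\CSA(\Psi)$ cannot be weakened to a capacity upper bound; see \cite{GSYZ}.
\end{remark}

The harder implication is $(1)\Rightarrow(2)$. In \cite{AB} a De Giorgi iteration
gives a parabolic $L^2$ mean value inequality. A second iteration turns this into
an $L^1$ inequality, which is applied in both variables to killed heat kernels and
combined with a Davies--Gaffney bound. Grigor'yan, Hu and Lau \cite{GHL} go
through an elliptic mean value inequality and exit times, and then use the heat
kernel theory of \cite{GH}. Lierl \cite{Li} uses Moser iteration. Davies' method,
with an iteration over $L^p$ norms and a new cutoff function for each $p$, was
carried out in \cite{MS,HL} when $V(x,r)\asymp r^\alpha$. Chang, Gao and Song
\cite{CGS} have recently extended it to doubling spaces, taking the on-diagonal
bound as a hypothesis.

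We replace these steps by Proposition \ref{P:key}. Let $f$ be supported in a ball,
and let $N(r)$ be the $L^2$ norm of $P_{\Psi(r)}f$ against a weight which, outside
the ball, doubles over each distance $r$. Where this weight is large it is much
smaller than the weight in $N(r/2)$, which is its square. Where it is not large, a
local Nash inequality applies. Hence $N(r)$ is at most a small multiple of
$N(r/2)$ plus a multiple of $\|f\|_1$, and the first term can be absorbed. This
gives the existence of the heat kernel and its on- and off-diagonal bounds
together.

Several ingredients are known, and we reprove them. Lemma \ref{L:dg} is the version
in \cite[Section 2]{AB} of an estimate of Davies \cite{D}. The truncation in Lemma
\ref{L:nash} comes from \cite{Gr1}. Passing to pointwise bounds through weighted
$L^2$ norms of the kernel is Grigor'yan's method \cite{Gr1,Gr2}; in \cite{Gr2}
these norms are estimated along a geometric sequence of times, starting from a
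known on-diagonal bound. Absorbing a supremum over scales is familiar from
Coulhon's extrapolation argument \cite{Co}. For other routes from local Nash
inequalities to heat kernel bounds see \cite{Ki}, which uses exit times, and
\cite{BCS}, which uses finite propagation speed. In the converse direction we
follow the plan of \cite{BBK} and \cite[Section 5]{AB}: cutoff functions are made
from potentials, and a geometric sum, due to \cite{AB}, produces the constant
$1/8$. Our change is to use equilibrium potentials and Kolmogorov's chaining in
place of killed resolvents and the exit time estimate of \cite{GH}.

Section \ref{s:dg} draws one inequality from each half of (1), and Section
\ref{s:hk} combines them to prove (2). Section \ref{s:conv} proves the converse,
and Section \ref{s:cont} deals with continuity. The letters $c,c'$ stand for
positive constants which depend only on the constants in the hypotheses, and may
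vary from line to line. Numbered constants are fixed within each proof.

\section{Davies--Gaffney and Nash inequalities}\label{s:dg}

If $\vp\in\Floc$ is bounded and $f\in\sF_c$, then $\vp f\in\sF$ and
\be\label{e:prod}
\sE(\vp f)\le2\int\vp^2d\Gam(f)+2\int f^2d\Gam(\vp).
\ee
By ii) and Fatou's lemma, an inequality of the type \eqref{e:csa} passes from
$\sF_c$ to $\sF$. When it holds, multiplication by $\vp$ is bounded on $\sF$, and
\eqref{e:prod} and the Leibniz rule extend to all $f\in\sF$ by continuity.

In this section and the next we assume VD, $\FK(\Psi)$ and $\CSA(\Psi)$. Given a
ball $B(x,R)$, define the weights
$$ w_r(y)=2^{(d(x,y)-R)_+/r},\qquad r>0. $$

\begin{lemma}\label{L:dg}
For $f\in L^2$ and $r,t>0$,
$$ \|w_rP_tf\|_2\le4e^{2C_St/\Psi(r)}\|w_rf\|_2. $$
\end{lemma}

\begin{proof}
Let $\vp_k$ be the cutoff function given by $\CSA(\Psi)$ for
$B(x,R+kr)\subset B(x,R+(k+1)r)$, and let $U_k$ be the corresponding annulus. Put
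$$ \psi=1+\sum_{k=0}^{n-1}2^k(1-\vp_k). $$
Then $\frac12\psi\le w_r\wedge2^n\le2\psi$. The $U_k$ are disjoint, and
$\psi\ge2^k$ on $U_k$ for $k<n$. So for $u\in\sF$,
$$ \int u^2d\Gam(\psi)=\sum_{k<n}4^k\int_{U_k}u^2d\Gam(\vp_k)
\le\frac18\int\psi^2d\Gam(u)+\frac{C_S}{\Psi(r)}\|\psi u\|_2^2. $$
With $u=P_tf$, this and \eqref{e:cs} give
\begin{align*}
\frac d{dt}\|\psi u\|_2^2=-2\sE(u,\psi^2u)
&=-2\int\psi^2d\Gam(u)-4\int\psi u\,d\Gam(u,\psi)\\
&\le-\int\psi^2d\Gam(u)+4\int u^2d\Gam(\psi)
\le\frac{4C_S}{\Psi(r)}\|\psi u\|_2^2.
\end{align*}
Integrate, and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{L:nash}
For every ball $B(x,R)$, every $u\in\sF\cap L^1$ and every $\delta>0$,
$$ \|u1_{B(x,R)}\|_2\le\delta\Big(\sqrt{\Psi(R)\sE(u)}+\|u\|_2\Big)
+c\,\delta^{-1/\nu}V(x,R)^{-1/2}\|u\|_1. $$
\end{lemma}

\begin{proof}
Let $B=B(x,2R)$, $0\ne g\in\sF\cap C_c(B)$ and $a>0$. The open set $D=\{|g|>a\}$
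has measure at most $\|g\|_1/a$, and $(|g|-a)_+\in\sF_D$. Writing
$|g|=(|g|-a)_++|g|\wedge a$ and applying $\FK(\Psi)$ to the first term,
$$ \|g\|_2\le\Big(\frac{\|g\|_1}{a\,m(B)}\Big)^{\nu/2}
\Big(\frac{\Psi(2R)\sE(g)}{C_F}\Big)^{1/2}+(a\|g\|_1)^{1/2}. $$
For $\eta>0$, the choice $a=\eta^{-2/\nu}\|g\|_1/m(B)$ yields
$$ \|g\|_2\le c\eta\sqrt{\Psi(R)\sE(g)}+\eta^{-1/\nu}V(x,R)^{-1/2}\|g\|_1. $$
By density this holds for all $g\in\sF_B$. Take $g=\vp u$, where $\vp$ is given by
$\CSA(\Psi)$ for $B(x,R)\subset B$. By \eqref{e:prod},
$\Psi(R)\sE(g)\le3\Psi(R)\sE(u)+2C_S\|u\|_2^2$. It remains to take $\eta$ to be a
small constant multiple of $\delta$.
\end{proof}

\section{Heat kernel upper bounds}\label{s:hk}

The following estimate is the main step.

\begin{proposition}\label{P:key}
If $f\in L^2$ vanishes outside $B(x,R)$, then
$$ \|w_RP_{\Psi(R)}f\|_2\le c\,V(x,R)^{-1/2}\|f\|_1. $$
\end{proposition}

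\begin{proof}
For $0<r\le R$ put $u_r=P_{\Psi(r)}f$ and $N(r)=\|w_ru_r\|_2$. Since $w_rf=f$,
Lemma \ref{L:dg} shows that $N$ is bounded on $(0,R]$.

We have $u_r=P_su_{r/2}$, where $\frac34\Psi(r)\le s\le2^{\beta_2}\Psi(r/2)$ by
\eqref{e:psi}. Also $w_r^2=w_{r/2}\ge1$. So Lemma \ref{L:dg} at scale $r/2$, and
the spectral bound $\sE(P_sv)\le\|v\|_2^2/(2es)$, give
\be\label{e:two}
\|w_r^2u_r\|_2\le c_1N(r/2),\qquad
\sqrt{\Psi(r)\sE(u_r)}+\|u_r\|_2\le2N(r/2).
\ee
Let $M\ge2$. Outside $B(x,MR)$ we have $w_r\ge2^{M-1}\ge M$, so everywhere
$$ w_r\le M^{-1}w_r^2+M1_{B(x,MR)}. $$
Multiply by $|u_r|$ and take $L^2$ norms. To the last term apply Lemma
\ref{L:nash} on $B(x,MR)$, with
$\delta=M^{-2}(\Psi(r)/\Psi(MR))^{1/2}\le M^{-2}$. Using \eqref{e:two} and
$\|u_r\|_1\le\|f\|_1$, we find
\be\label{e:rec}
N(r)\le\frac{c_1+2}{M}\,N(r/2)
 +c(M)\Big(\frac Rr\Big)^{\gamma}\frac{\|f\|_1}{V(x,R)^{1/2}},
\qquad\gamma=\frac{\beta_2}{2\nu}.
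\ee
Neither $c_1$ nor $\gamma$ depends on $M$, so we may take
$M=2^{\gamma+1}(c_1+2)$. Then the finite number
$S=\sup_{0<r\le R}(r/R)^\gamma N(r)$ satisfies
$$ S\le\tfrac12S+c\,V(x,R)^{-1/2}\|f\|_1. $$
Since $N(R)\le S$, the result follows.
\end{proof}

\begin{theorem}\label{T:up}
VD, $\FK(\Psi)$ and $\CSA(\Psi)$ imply $\UHK(\Psi)$.
\end{theorem}

\begin{proof}
Let $W_{x,r}=2^{d(x,\cdot)/r}$. This is within a factor $2$ of the weight $w_r$ of
the ball $B(x,r)$.

\smallskip\noindent{\em Step 1: the kernel.}
By Proposition \ref{P:key} and duality, for $z\in\sX$, $r>0$ and $g\in C_c(\sX)$,
\be\label{e:dual}
|\bE^xg(X_{\Psi(r)})|\le c\,V(z,r)^{-1/2}\|g/W_{z,r}\|_2
\ee
for a.e.\ $x\in B(z,r)$. By ii) and iii) it holds for q.e.\ such $x$. Let $z$ run
through a countable dense set and $r$ through the positive rationals. Let $g$ run
through a countable family such that each element of $C_c(\sX)$ is a uniform limit
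of members with a common compact support. After enlarging $\sN$, \eqref{e:dual}
holds for these $z$ and $r$, all $g\in C_c(\sX)$, and all $x\in B(z,r)\cap\sX_0$.
By VD we may then replace $z$ by $x$ on the right side, at the cost of changing $c$.

By the Riesz representation theorem, the $\bP^x$-law of $X_{\Psi(r)}$ has a density
$q$ with $\|W_{x,r}q\|_2\le cV(x,r)^{-1/2}$. By the Markov property and symmetry,
$X_t$ therefore has a density $q^x_t\in L^2$ for every $t>0$, and
$q^x_{t+s}=P_sq^x_t$. Lemma \ref{L:dg} now gives
\be\label{e:wq}
\|W_{x,r}\,q^x_t\|_2\le c\,e^{2C_St/\Psi(r)}V(x,r)^{-1/2},
\qquad x\in\sX_0,\ t\ge\Psi(r).
\ee
This extends to irrational $r$ by approximation from below.

For $x,y\in\sX_0$ define $p_t(x,y)=\langle q^x_s,q^y_{t-s}\rangle$. As the
semigroup is self-adjoint, this is independent of $s\in(0,t)$ and symmetric in
$x,y$. It equals $\bE^yq^x_s(X_{t-s})$, so $p_t(x,\cdot)=q^x_t$ a.e., and the
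Chapman--Kolmogorov equations follow. Expanding
$\langle q^x_{t/2},q^y_{t/2}\rangle$ in an orthonormal basis shows that $p$ is
jointly measurable. Thus $p$ is a heat kernel.

\smallskip\noindent{\em Step 2: the bound.}
Write $d=d(x,y)$ and $\rho=\Psi^{-1}(t)$, and let $r\le\rho/2$, so that
$\Psi(r)\le t/4$. Since $2^{d/r}\le W_{x,r}W_{y,r}$, the Cauchy--Schwarz
inequality and \eqref{e:wq} at time $t/2$ give
$$ p_t(x,y)\le c\,2^{-d/r}e^{2C_St/\Psi(r)}\big(V(x,r)V(y,r)\big)^{-1/2}. $$
By \eqref{e:vd}, replacing both volumes by $V(x,\rho)$ costs a factor
$c(1+d/r+\rho/r)^\alpha$. As $\rho/r\le t/\Psi(r)$ and $\log2>1/2$, we get, with
$c_3=2C_S+1$,
$$ p_t(x,y)\le\frac{c}{V(x,\rho)}\exp\Big(-\frac d{2r}+\frac{c_3t}{\Psi(r)}\Big). $$
The case $r=\rho/2$ implies the same bound, with a larger $c$, for all $r>\rho/2$.
Take the infimum over $r>0$ and put $c_2=1/(2c_3)$. Since $c_3\ge1$,
\be\label{e:almost}
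p_t(x,y)\le c_4V(x,\rho)^{-1}\exp(-\Phi(c_2d,t)).
\ee

\smallskip\noindent{\em Step 3: the constant.}
To reach the exact form \eqref{e:uhk} we must remove $c_4$. Let $n\ge1$ and
$s_k=3^{-k}\rho$. Suppose first that for each $k\in(n,2n]$ there is a point $z_k$
with $d(x,z_k)=2s_k$. The balls $B(x,s_k)$ and $B(z_k,s_k)$ are disjoint, have
comparable measures, and lie in $B(x,s_{k-1})$. Hence
$V(x,\rho)\ge(1+c)^nV(x,s_{2n})$.

Otherwise some ball $B=B(x,s)$ with $s\le3^{-n}\rho$ is closed as well as open,
and $X$ cannot pass between $B$ and $B^c$. Then $p_t(x,y)=0$ for $y\notin B$. For
$z\in B\cap\sX_0$ and $\tau>0$ we have $q^z_\tau\in\sF_B$, so
$\frac d{d\tau}\|q^z_\tau\|_2^2\le-2\lam_1(B)\|q^z_\tau\|_2^2$. By $\FK(\Psi)$,
$\lam_1(B)\ge9^nC_F/t$. So for $y\in B$, using \eqref{e:wq} with $r=\rho/2$,
$$ p_t(x,y)\le e^{-\lam_1(B)t/2}\|q^x_{t/4}\|_2\|q^y_{t/4}\|_2
\le c\,e^{-9^nC_F/2}V(x,\rho)^{-1}, $$
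while $\Phi(c_2d,t)\le\Phi(\rho,\Psi(\rho))\le1$.

If $n$ is a large enough constant, then in both cases
$p_t(x,y)\le V(x,9^{-n}\rho)^{-1}e^{-\Phi(c_2d,t)}$. This gives \eqref{e:uhk} with
$c_1=9^{-n\beta_2}$.
\end{proof}

\section{Proof of FK and CSA from the heat kernel bound}\label{s:conv}

From now on $\sX$ is unbounded and satisfies VD, and \eqref{e:uhk} holds for all
$x,y\in\sX_0$. We reserve $c_1,c_2$ for the constants there.

\begin{lemma}\label{L:fk}
$\FK(\Psi)$ holds with $\nu=2/\alpha$.
\end{lemma}

\begin{proof}
For $f\in\sF_D$, the spectral theorem and $2f(x)f(y)\le f(x)^2+f(y)^2$ give
\be\label{e:schur}
t\,\sE(f)\ge\langle f-P_tf,f\rangle
\ge\Big(1-\sup_{x\in D\cap\sX_0}\bP^x(X_t\in D)\Big)\|f\|_2^2.
\ee
Let $D\subset B=B(x_0,r)$, $\kappa=m(D)/m(B)$ and $x\in B\cap\sX_0$. If $s\le r$
and $t=\Psi(s)/c_1$, then
$\bP^x(X_t\in D)\le m(D)/V(x,s)\le c_3\kappa(r/s)^\alpha$. When $2c_3\kappa\le1$
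we take $s=(2c_3\kappa)^{1/\alpha}r$, and obtain
$\lam_1(D)\ge1/(2t)\ge c\kappa^{-2/\alpha}/\Psi(r)$.

For larger $\kappa$ it suffices to show that $\lam_1(B)\ge c/\Psi(r)$. Let
$\delta\le2r$ be the diameter of $B$. An isolated point $z$ would have
$\sE(1_{\{z\}})=0$, and so $p_t(z,z)=1/m(\{z\})$, contradicting \eqref{e:uhk} for
large $t$. Thus $\delta>0$. Put $t=\Psi(2\delta)/c_1$. Given $x\in B\cap\sX_0$,
choose $z\in B$ with $d(x,z)\ge\delta/3$. For $y\in B(z,\delta/6)$, taking
$s=2K\delta$ in the definition of $\Phi$, with $K$ a large constant, gives
$$ \Phi(c_2d(x,y),t)\ge\frac{c_2}{12K}-\frac1{c_1K^2}=c_4>0. $$
Both $B$ and $B(z,\delta/6)$ lie in $B(x,2\delta)$. Integrating \eqref{e:uhk} over
this last ball,
$$ \bP^x(X_t\in B)\le1-(1-e^{-c_4})\frac{V(z,\delta/6)}{V(x,2\delta)}\le1-c. $$
Now \eqref{e:schur} gives $\lam_1(B)\ge c/t\ge c'/\Psi(r)$.
\end{proof}

\begin{lemma}\label{L:hit}
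For open $G$, $x\in\sX_0$ and $t,\lam>0$,
$$ \bP^x(\sigma_G\le t)\le\frac{c\,\Psi^{-1}(t)}{d(x,G)},\qquad
e_G(x)\le\frac{c\,\Psi^{-1}(1/\lam)}{d(x,G)}. $$
\end{lemma}

\begin{proof}
Let $\rho=\Psi^{-1}(t)$ and $a=2\beta_2$. Since $\Phi(R,t)\ge R/\rho-1$, summing
\eqref{e:uhk} over annuli of width $\rho$ and using \eqref{e:vd} gives
$\bE^x[d(x,X_t)^a;\,t<\zeta]\le c\rho^a$.

Let $M_j$ be the largest of the distances $d(X_{(k-1)t/2^j},X_{kt/2^j})$ with
$1\le k\le2^j$ and $kt/2^j<\zeta$, or $0$ if there is none. By the Markov property
and \eqref{e:psi},
$$ \bE^xM_j\le(\bE^xM_j^a)^{1/a}\le c\,2^{j/a}\Psi^{-1}(2^{-j}t)
\le c\,2^{-j/a}\rho. $$
Each dyadic multiple of $t$ in $[0,t]$ is reached from $0$ by forward steps, at
most one of each length $t/2^j$. By continuity of the paths,
$d(x,X_s)\le\sum_{j\ge0}M_j$ whenever $s\le t$ and $s<\zeta$. Markov's inequality
gives the first bound. The second follows on integrating it against
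$\lam e^{-\lam t}dt$, since $\Psi^{-1}(t)\le(1+\lam t)\Psi^{-1}(1/\lam)$.
\end{proof}

We will pass to limits by means of the following standard observation.

\begin{lemma}\label{L:lim}
Let $\vp_n\in\Floc$ take values in $[0,1]$ and converge a.e.\ to $\vp$. Suppose
that $\sup_n\int f^2d\Gam(\vp_n)<\infty$ for each $f\in\sF_c$. Then $\vp\in\Floc$,
and $\int f^2d\Gam(\vp)\le\liminf_n\int f^2d\Gam(\vp_n)$ for $f\in\sF_c$.
\end{lemma}

\begin{proof}
Let $g\in\sF_c$ equal $1$ on a given relatively compact open set containing the
support of $f$. By \eqref{e:prod} the functions $g\vp_n$ are bounded in $\sF$.
They converge to $g\vp$ in $L^2$, hence weakly in $\sF$. The map
$u\mapsto\int f^2d\Gam(u)$ is convex and continuous on $\sF$, so it is weakly lower
semicontinuous.
\end{proof}

For $\lam>0$ and open $G$ set
$$ \chi_G=1\wedge2(1-e_G). $$
This function is $0$ on $G$, and is $1$ where $e_G\le1/2$.

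\begin{lemma}\label{L:chi}
$\chi_G\in\Floc$, and for $f\in\sF$,
$$ \int f^2d\Gam(\chi_G)\le16\int_{G^c}d\Gam(f)+16\lam\int_{G^c}f^2dm. $$
\end{lemma}

\begin{proof}
We may take $f\in\sF_c$. Suppose that $G$ is relatively compact, and put
$h=1-e_G$. By iv) and \eqref{e:cs},
\begin{align*}
0\le\sE_\lam(e_G,f^2h)
&\le-\int f^2d\Gam(h)-2\int fh\,d\Gam(f,h)+\lam\int f^2h\,dm\\
&\le-\frac12\int f^2d\Gam(h)+2\int h^2d\Gam(f)+\lam\int f^2h\,dm.
\end{align*}
This proves the claim, since $0\le h\le1_{G^c}$ and $\Gam(\chi_G)\le4\Gam(h)$. In
general take relatively compact open sets $G_n\uparrow G$. Then
$\chi_{G_n}\to\chi_G$, and Lemma \ref{L:lim} applies.
\end{proof}

\begin{theorem}\label{T:csa}
$\CSA(\Psi)$ holds.
\end{theorem}

\begin{proof}
Fix $x,R,r$, and let $A=\{R<d(x,\cdot)<R+r\}$. We first find a cutoff function
$\vp$ for $B(x,R)\subset B(x,R+r)$ such that
\be\label{e:weak}
\int f^2d\Gam(\vp)\le c_3\int_Ad\Gam(f)+\frac{c_3}{\Psi(r)}\int_Af^2dm,
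\qquad f\in\sF.
\ee
Put $\lam=1/\Psi(\eps r)$. By Lemma \ref{L:hit} we can fix the constant $\eps$ so
that, for every open $G$, $\chi_G=1$ at distance $r/9$ or more from $G$. Let
$\ell=9(d(x,\cdot)-R)/r$. The function $\chi_{\{\ell>5\}}$ is $1$ on
$\{\ell\le4\}$ and $0$ on $\{\ell>5\}$, and satisfies
$\int f^2d\Gam(\chi_{\{\ell>5\}})\le16\sE_\lam(f)$. To make it continuous, apply
Proposition \ref{P:cont} below with $a_0=1\wedge(4-\ell)_+$ and
$b_0=1\wedge(6-\ell)_+$. We get a cutoff function $\vp$ which is $1$ on
$\{\ell\le3\}$ and $0$ on $\{\ell\ge6\}$, with
$\int f^2d\Gam(\vp)\le c\,\sE_\lam(f)$ for all $f\in\sF$.

Now let $\chi=\chi_G$ with $G=\{\ell<1\}\cup\{\ell>8\}$. Then $G^c\subset A$, and
$\chi=1$ q.e.\ on $\{2<\ell<7\}$, a set which carries $\Gam(\vp)$. So
$$ \int f^2d\Gam(\vp)=\int(\chi f)^2d\Gam(\vp)\le c\,\sE_\lam(\chi f), $$
and \eqref{e:weak} follows from \eqref{e:prod} and Lemma \ref{L:chi}.

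To pass from \eqref{e:weak} to \eqref{e:csa} we repeat the argument of
\cite[Lemma 5.1]{AB}. Let $\tau\in(0,1)$, $b=\tau^{\beta_2/2}$ and
$R_n=R+(1-\tau^n)r$. Let $\vp_n$ satisfy \eqref{e:weak} for
$B(x,R_n)\subset B(x,R_{n+1})$, with annulus $A_n$. The series
$$ \psi=(1-b)\sum_{n\ge0}b^n\vp_n $$
converges uniformly. Its sum is $1$ on $B(x,R)$, is $0$ outside $B(x,R+r)$, and is
at least $b^{n+1}$ on $A_n$. By \eqref{e:psi},
$b^{2n}/\Psi(R_{n+1}-R_n)\le(1-\tau)^{-\beta_2}/\Psi(r)$. The measures
$\Gam(\vp_n)$ are carried by disjoint sets. So Lemma \ref{L:lim}, applied to the
partial sums, gives $\psi\in\Floc$ and
\begin{align*}
\int f^2d\Gam(\psi)&\le(1-b)^2\sum_nb^{2n}\int f^2d\Gam(\vp_n)\\
&\le c_3\Big(\frac{1-b}b\Big)^2\int_A\psi^2d\Gam(f)
+\frac{c_3}{(1-\tau)^{\beta_2}\Psi(r)}\int_Af^2dm.
\end{align*}
Take $\tau$ so close to $1$ that the first coefficient is at most $1/8$. As
$A\subset U$, this is \eqref{e:csa}.
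\end{proof}

\section{Continuity of cutoff functions}\label{s:cont}

It remains to prove the proposition quoted above. We fix $\lam>0$, and from
Section \ref{s:conv} use only Lemmas \ref{L:hit}--\ref{L:chi}.

\begin{lemma}\label{L:small}
Let $O$ be a bounded open set and let $\vp$ be quasi-continuous. There is an open
$G\subset O$ such that the restriction of $\vp$ to $O\setminus G$ is continuous,
and $\chi_G=1$ on $\sX_0\setminus O$.
\end{lemma}

\begin{proof}
Write $O=\bigcup_{j\ge1}O_j$, where each $O_j$ is open with compact closure in
$O$. Fix $j$, and let $H\subset O_j$ be open. By Lemma \ref{L:hit},
$e_H\le2^{-j-1}$ outside a ball $B$ which does not depend on $H$. For
$y\in(B\cap\sX_0)\setminus O$, the Markov property gives
$$ e_H(y)\le\bP^y(\sigma_H\le t)+\bE^ye_H(X_t)
\le\frac{c\,\Psi^{-1}(t)}{d(O_j,O^c)}+p_{2t}(y,y)^{1/2}\|e_H\|_2. $$
Fix $t$ so that the first term is at most $2^{-j-2}$. By \eqref{e:uhk} and
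\eqref{e:vd}, $p_{2t}(y,y)$ is bounded on $B$, and by iv), $\lam\|e_H\|_2^2$ is at
most the $\lam$-capacity of $H$. So $e_H\le2^{-j-1}$ on $\sX_0\setminus O$ once
this capacity is small enough. By quasi-continuity we can choose such a set $H_j$
with $\vp$ continuous on $O_j\setminus H_j$. Take $G=\bigcup_jH_j$, and note that
$e_G\le\sum_je_{H_j}\le1/2$ on $\sX_0\setminus O$.
\end{proof}

\begin{proposition}\label{P:cont}
Let $a_0,b_0:\sX\to[0,1]$ be continuous with bounded support, and let
$\vp_0\in\Floc$ satisfy $a_0\le\vp_0\le b_0$ a.e. There is a continuous
$\vp\in\Floc$ with $a_0\le\vp\le b_0$ such that, for an absolute constant $c$,
$$ \int f^2d\Gam(\vp)\le\int f^2d\Gam(\vp_0)+c\,\sE_\lam(f),\qquad f\in\sF_c. $$
\end{proposition}

\begin{proof}
List the dyadic rationals of $(0,1)$ as
$(s_n)_{n\ge1}=(\frac12,\frac14,\frac34,\frac18,\dots)$. We construct
$\vp_n\in\Floc$ and continuous $a_n,b_n$ such that
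$a_{n-1}\le a_n\le\vp_n\le b_n\le b_{n-1}$ a.e., and
\be\label{e:sep}
[s_n-1/n,\,s_n+1/n]\not\subset[a_n(y),b_n(y)]\qquad\text{for every }y\in\sX.
\ee
Suppose this has been done for all indices less than $n$. Write $a,u,b$ for
$a_{n-1},\vp_{n-1},b_{n-1}$, and put $s=s_n$ and $L=12/n$. We claim that
$b-a\le L$. This is trivial if $n=1$. If $2^j\le n<2^{j+1}$ with $j\ge1$, then the
$s_k$ with $2^{j-1}\le k<2^j$ are the odd multiples of $2^{-j}$ in $(0,1)$, and
$1/k\le2^{1-j}$. So \eqref{e:sep} for these $k$ forces $b-a\le6\cdot2^{-j}\le L$.

Let $O=\{a<s<b\}$, and let $G$ be given by Lemma \ref{L:small} for $O$ and $u$.
With $T_v(z)=(-v)\vee(z\wedge v)$, define
$$ \vp_n=u-T_L(u-s)+T_{L\chi_G}(u-s)\in\Floc. $$
Up to null sets, $\vp_n=u$ outside $O$, and $\vp_n=s+T_{L\chi_G}(u-s)$ on $O$. So
on $O$ the function $\vp_n$ lies between $s$ and $u$, and on $G$ it equals $s$. At
almost every point, and hence at quasi-every point, $\vp_n$ agrees with one of $u$
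and $s\pm L\chi_G$. By i), $\Gam(\vp_n)\le\Gam(u)+L^2\Gam(\chi_G)$, and Lemma
\ref{L:chi} gives
\be\label{e:cost}
\int f^2d\Gam(\vp_n)\le\int f^2d\Gam(\vp_{n-1})+16(12/n)^2\sE_\lam(f).
\ee

By Tietze's theorem and truncation, there is a continuous $\psi$ on $O$ with
$a\le\psi\le b$ and $\psi=u$ a.e.\ on $O\setminus G$. Then
$a\le\psi\wedge s\le\vp_n\le\psi\vee s\le b$ a.e.\ on $O$. The set
$K=\{a\le s-1/n,\ b\ge s+1/n\}$ is closed and lies in $O$. Choose a continuous
$\theta:\sX\to[0,1]$ which is $1$ on $K$ and has support in $O$, and set
$$ a_n=(1-\theta)a+\theta\,(\psi\wedge s),\qquad
b_n=(1-\theta)b+\theta\,(\psi\vee s). $$
These functions are continuous, and $a\le a_n\le\vp_n\le b_n\le b$ a.e. On $K$ the
interval $[a_n,b_n]$ has $s$ as an endpoint. Off $K$ even $[a,b]$ fails to contain
$[s-1/n,s+1/n]$. This proves \eqref{e:sep}, and completes the induction.

Since $b_{n-1}-a_{n-1}\le12/n$, the $a_n$ converge uniformly to a continuous
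function $\vp$, and $\vp_n\to\vp$ a.e. Sum \eqref{e:cost} over $n$ and apply Lemma
\ref{L:lim}.
\end{proof}

Theorem \ref{T:up}, Lemma \ref{L:fk} and Theorem \ref{T:csa} together prove
Theorem \ref{T:main}.

\end{document}
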